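\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\genlin}{\mathrm{GL}_2^+(\mathbb{R})}
\newcommand{\slz}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Shimura-Teichm\"uller Curves in Genus $5$\\ via the Torelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aulicino and Norton that no translation surface of genus five generates a Shimura-Teichm\"uller curve. It uses neither expansions of the period matrix nor a computer. The argument applies in every genus, so it also recovers M\"oller's part of the classification.

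The main ingredient is an affine diffeomorphism that the Torelli theorem supplies up to a sign. We show that the sign is negative. The resulting symmetry leaves one case in genus five, which is excluded by exhibiting a short closed geodesic.
\end{abstract}

\tableofcontents

\section{Introduction}

A Teichm\"uller curve generated by a translation surface of genus $g \geq 2$ is a \emph{Shimura-Teichm\"uller curve}, or \emph{ST-curve}, if its Jacobians trace out a Shimura curve. Equivalently, its Kontsevich-Zorich exponents $\lambda_2, \ldots, \lambda_g$ all vanish. The Eierlegende Wollmilchsau \cite{Forni, HS} generates one in genus three, and the Ornithorynque \cite{FM} generates one in genus four. M\"oller \cite{MollerST} proved that any further example must have genus five, and he conjectured that there is none. Aulicino and Norton \cite{AN} confirmed the conjecture. The purpose of this paper is to give a simpler proof of their result.

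\begin{theorem}[Aulicino-Norton]
\label{MainThm}
No translation surface of genus five generates a Shimura-Teichm\"uller curve.
\end{theorem}

We never need to fix the genus, and two more paragraphs yield the whole classification.

\begin{theorem}[M\"oller, Aulicino-Norton]
\label{ClassThm}
Every Shimura-Teichm\"uller curve is generated by the Eierlegende Wollmilchsau or by the Ornithorynque.
\end{theorem}

The proof in \cite{AN} starts from M\"oller's list of seven possible strata and his division into three cases. It bounds the number of parallel cylinders by expanding the period matrix in plumbing coordinates. This leaves finitely many square-tiled surfaces, with up to $144$ squares, and a large computer search eliminates them. None of these steps is needed here.

Our argument runs as follows. A surface generating an ST-curve covers a torus with some optimal degree $d$. Shearing the surface by $U = \left(\begin{smallmatrix} 1 & d \\ 0 & 1 \end{smallmatrix}\right)$ does not change its polarized Jacobian. By the Torelli theorem, it therefore has an affine diffeomorphism with derivative $U$ or $-U$. With the first sign this map would have to be a single Dehn twist, which is impossible because there are at least two horizontal cylinders. With the second sign it forces exactly two cylinders, exchanges them, and confines the branching to the $2$-torsion points (Section \ref{SymSect}). A parity count and the Eskin-Kontsevich-Zorich formula then give $d \in \{2,3,9\}$ (Section \ref{BranchSect}). Only $d = 9$ occurs in genus five, and Section \ref{NineSect} excludes it by hand. The four general results that we quote are stated in Section \ref{PrelimSect}.

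Several ideas come from earlier work. The invariance of the Jacobians under the congruence group $\Gamma(d)$ goes back to Xiao \cite{Xiao} in genus two and to M\"oller \cite{MollerMax} in general. M\"oller combined it with the Torelli theorem to study such families over modular curves \cite{MollerMax, MollerST}, and the sign ambiguity appears in \cite{MollerMax} as a double cover of the base. Chen \cite{Chen} uses the same sign at interior points of Shimura curves. Our contribution is to determine the sign at the cusps and to exploit the resulting symmetry of the flat surface. Lemmas \ref{TautLem}, \ref{HolLem}, \ref{GraphLem}, \ref{ParityLem} and \ref{DegreeLem} are versions of results in \cite[\S 5]{MollerST}, see also \cite{Aulicino, AN}, and we include their short proofs. Step 2 in Section \ref{NineSect} is the Window Lemma of \cite{AN}, sharpened by the symmetry.

One can also approach Theorem \ref{MainThm} through Xiao's problem on the irregularity of fibered surfaces, where \cite{BGN} reduces matters to hyperelliptic and trigonal fibers. We recall an announcement by O.~Martin concerning the trigonal case in genus five, but we have no written reference for it. Nothing from that approach is used below.

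\section{Definitions and Previous Results}
\label{PrelimSect}

\subsection{Flat Surfaces and Their Jacobians}

\noindent \textbf{Translation Surfaces}: Throughout, $X$ is a compact Riemann surface of genus $g \geq 2$ and $\omega \neq 0$ is a holomorphic $1$-form on it. For $A \in \genlin$, we regard $A \cdot (X,\omega) = (X_A, \omega_A)$ as a new flat structure on the same topological surface. A \emph{closed geodesic} is a closed straight-line trajectory that avoids the zeros of $\omega$, traversed once. Its \emph{holonomy} is the integral of $\omega$ over it, viewed in $\bR^2$. Affine diffeomorphisms are assumed to preserve orientation.

\medskip

\noindent \textbf{Cohomology}: We write $\langle \cdot, \cdot \rangle$ for the intersection form and $\gamma^* = \langle \gamma, \cdot \rangle$ for the Poincar\'e dual of a cycle $\gamma$. Orthogonality in cohomology refers to the cup product. The \emph{tautological plane} $P \subset H^1(X,\bR)$ is the span of $\re\omega$ and $\im\omega$.

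\medskip

\noindent \textbf{Multitwists}: The following property of Teichm\"uller curves is classical.

\begin{theorem}[Veech \cite{Veech}]
\label{VeechThm}
Let $(X,\omega)$ generate a Teichm\"uller curve. In the direction of any saddle connection or closed geodesic, the surface decomposes into cylinders, and some product of positive powers of the Dehn twists in all of their core curves is represented by an affine diffeomorphism.
\end{theorem}

\noindent \textbf{The Torelli Theorem}: We need the form that keeps track of the isomorphism, see \cite[Thm.~12.1]{Milne}.

\begin{theorem}[Torelli]
\label{TorelliThm}
Let $X$ and $X'$ be compact Riemann surfaces of genus at least two. Let $t: H_1(X',\bZ) \to H_1(X,\bZ)$ be a symplectic isomorphism with $t^* H^{1,0}(X) = H^{1,0}(X')$. Then there is a biholomorphism $\phi: X' \to X$ with $\phi_* = t$ or $\phi_* = -t$.
\end{theorem}

\noindent \textbf{Lyapunov Exponents}: Let $1 = \lambda_1 \geq \cdots \geq \lambda_g \geq 0$ be the non-negative exponents of the Kontsevich-Zorich cocycle. They measure the growth of the Hodge norm on $H^1(X,\bR)$ along the Teichm\"uller flow. The plane $P$ accounts for the exponents $\pm 1$.

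\begin{theorem}[Eskin-Kontsevich-Zorich {\cite[Cor.~8]{EKZ}}]
\label{EKZThm}
For the Teichm\"uller curve of a square-tiled surface in $\cH(m_1, \ldots, m_N)$,
$$\lambda_1 + \cdots + \lambda_g = \frac{1}{12} \sum_{i=1}^N \frac{m_i(m_i+2)}{m_i+1} + \mu,$$
where $\mu$ is the average, over the $\slz$-orbit of the surface, of the sum of the moduli (height over circumference) of the horizontal cylinders.
\end{theorem}

\subsection{The Fixed Part of an ST-Curve}

The Shimura condition enters only through its Hodge theoretic description: after a finite cover of the base, the family of Jacobians over an ST-curve contains a constant Abelian variety of dimension $g-1$. See \cite[Cor.~3.3 and the opening of \S 5]{MollerST}. In terms of cohomology this reads as follows.

\begin{proposition}[M\"oller]
\label{FixedPart}
If $(X,\omega)$ generates an ST-curve, then there is a subspace $W \subset H^1(X,\bC)$ of dimension $g-1$ that lies in $H^{1,0}(X_A)$ for all $A \in \genlin$.
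\end{proposition}

This is another way of saying that the derivative of the period matrix has rank one \cite[Cor.~7.1]{Forni}, which is also the starting point of \cite{AN}. \emph{For the rest of the paper, $(X,\omega)$ generates an ST-curve.}

Two holomorphic forms on the same surface have cup product zero. Hence $W$ is orthogonal to every $\omega_A$, and so to $P$. Since $\omega_A$ is not orthogonal to its conjugate, it does not lie in $W$. Thus
\begin{equation}
\label{Splitting}
H^{1,0}(X_A) = \bC\omega_A \oplus W, \qquad P^{\perp} \otimes \bC = W \oplus \overline{W}.
\end{equation}
We note two consequences. First, an affine diffeomorphism is a biholomorphism $X_A \to X$ preserving $P$, so it preserves $W$. Second, the Hodge norm on $P^{\perp}$ does not depend on $A$, so $\lambda_1 + \cdots + \lambda_g = 1$.

\section{The Optimal Covering}
\label{CoverSect}

\subsection{Closed Geodesics}

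\begin{lemma}
\label{TautLem}
If $\gamma$ is a closed geodesic, then $\gamma^* \in P$.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be the core curves of the cylinders parallel to $\gamma$. Theorem \ref{VeechThm} gives an affine diffeomorphism $\psi$ with $\psi_* c = c + \sum_j n_j \langle \gamma_j, c \rangle \gamma_j$ and all $n_j > 0$. For $\alpha \in W$, the class
$$\beta = \psi^*\alpha - \alpha = \sum_j n_j \alpha(\gamma_j) \gamma_j^*$$
lies in $W$, so it is holomorphic. The $\gamma_j$ are disjoint, so $\int \beta \wedge \bar\beta = 0$, and therefore $\beta = 0$. Taking the cup product with $\bar\alpha$ gives $\sum_j n_j |\alpha(\gamma_j)|^2 = 0$. Hence each real class $\gamma_j^*$ is orthogonal to $W \oplus \overline{W}$, and it lies in $P$ by \eqref{Splitting}.
\end{proof}

There are closed geodesics in two different directions, so $P \cap H^1(X,\bZ)$ is a lattice in $P$. Acting by $\genlin$, we assume from now on that \emph{$\re\omega$ and $\im\omega$ form a basis of this lattice}. Integrating $\omega$ from one of its zeros defines a branched covering
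$$\pi: X \to E = \bR^2/\bZ^2,$$
the optimal covering of \cite{MollerST}. Its degree is $d = \int \re\omega \wedge \im\omega$, and $d \geq 2$ because $g \geq 2$. Let $B \subset E$ be the image of the zeros of $\omega$, so that $0 \in B$. The action of $\slz$ preserves the normalization and $d$. Consequently, whatever we prove about the horizontal direction also applies to the other rational directions.

\begin{lemma}
\label{HolLem}
Every closed geodesic on $X$ has holonomy in $d\bZ^2$. The preimage of every closed geodesic in $E \setminus B$ is connected.
\end{lemma}

\begin{proof}
By Lemma \ref{TautLem}, a closed geodesic $\gamma$ has $\gamma^* = p \im\omega - q \re\omega$ with $p, q \in \bZ$. Taking cup products with $\re\omega$ and $\im\omega$ shows that its holonomy is $\pm d(p,q)$. A closed geodesic in $E$ has primitive holonomy. So if it avoids $B$, each component of its preimage covers it with degree divisible by $d$, and there is only one component.
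\end{proof}

\subsection{Cylinder Decompositions}

Suppose that $n$ horizontal circles of $E$ meet $B$. They cut $E$ into $n$ annuli. By Lemma \ref{HolLem}, the preimage of each annulus is a single cylinder. Thus $X$ has $n$ horizontal cylinders, all of circumference $d$, and their heights add up to $1$.

Let $\Gamma_0, \ldots, \Gamma_{n-1}$ be the preimages of the $n$ circles, with $\Gamma_0$ lying over $y = 0$. Each $\Gamma_i$ is the image of the bottom of the one cylinder above it, so it is a connected graph. Its vertices are zeros of $\omega$, and its edges are horizontal saddle connections, which we orient from left to right. Each edge occurs exactly once on the bottom of the cylinder above and exactly once on the top of the cylinder below.

\begin{lemma}
\label{GraphLem}
We have $n \geq 2$. Each $\Gamma_i$ has negative Euler characteristic and contains two cycles with non-zero intersection number in $X$. The map $H_1(\Gamma_i,\bZ) \to H_1(X,\bZ)$ is injective.
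\end{lemma}

\begin{proof}
If $n = 1$, the midpoint of an edge appears on both boundaries of the only cylinder. A segment joining its two copies is a closed geodesic with vertical holonomy $1$, contrary to Lemma \ref{HolLem}.

The preimage of a thin annulus around $\pi(\Gamma_i)$ is a connected surface with two boundary circles that deformation retracts to $\Gamma_i$. It contains a ramification point, so its Euler characteristic is negative by the Riemann-Hurwitz formula. Hence its genus is positive, which provides the two cycles.

Finally, $X \setminus \Gamma_i$ is a branched cover of an annulus in which some circle has connected preimage. So $X \setminus \Gamma_i$ is connected, and no non-zero cycle in $\Gamma_i$ bounds in $X$.
\end{proof}

\section{A Symmetry of ST-Curves}
\label{SymSect}

This section contains the main step. Recall that $U = \left(\begin{smallmatrix} 1 & d \\ 0 & 1 \end{smallmatrix}\right)$.

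\begin{lemma}
\label{TorelliLem}
There are a sign $\varepsilon$ and an affine diffeomorphism $\phi$ of $(X,\omega)$ with derivative $\varepsilon U$ that preserves each $\Gamma_i$ and acts on $H_1(\Gamma_i,\bZ)$ as multiplication by $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a horizontal closed geodesic, oriented to the right. It is the full preimage of a horizontal circle, so $\int_\gamma \omega = d$ and $\gamma^* = \im\omega$. Consider the symplectic transvection
$$t(c) = c + \langle \gamma, c \rangle \gamma$$
of $H_1(X,\bZ)$. Its transpose is $t^*\alpha = \alpha + \alpha(\gamma) \im\omega$. This sends $\omega$ to $\omega + d \cdot \im\omega = \omega_U$, and it fixes $W$ pointwise by Lemma \ref{TautLem}. By \eqref{Splitting}, $t^* H^{1,0}(X) = H^{1,0}(X_U)$.

Theorem \ref{TorelliThm} gives a biholomorphism $\phi: X_U \to X$ with $\phi_* = \varepsilon t$. The holomorphic forms $\phi^*\omega$ and $\varepsilon\omega_U$ on $X_U$ have the same periods, so they are equal. In other words, $\phi$ is an affine diffeomorphism of $(X,\omega)$ with derivative $\varepsilon U$. In particular, it permutes the disjoint graphs $\Gamma_i$.

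A cycle $c$ in $\Gamma_i$ misses $\gamma$, so $\phi_* c = \varepsilon c$ in $H_1(X,\bZ)$. Take cycles $c, c'$ in $\Gamma_i$ with $\langle c, c' \rangle \neq 0$. Then $\langle \phi_* c, c' \rangle \neq 0$, so $\phi(\Gamma_i)$ meets $\Gamma_i$ and must equal it. The last claim follows from the injectivity in Lemma \ref{GraphLem}.
\end{proof}

The map $\pi \circ \phi - \varepsilon U \circ \pi$ from $X$ to $E$ has zero derivative, so it is constant. Thus $\phi$ covers an affine map $\bar\phi$ of $E$ with derivative $\varepsilon U$. We denote the set of $2$-torsion points of $E$ by $E[2]$.

\begin{theorem}
\label{SymThm}
We have $\varepsilon = -1$, and $\phi^2$ is the identity on each $\Gamma_i$. There are exactly two horizontal cylinders, both of height $\half$, and $\phi$ exchanges them. Moreover, $B \subset E[2]$.
\end{theorem}

\begin{proof}
Let $\psi = \phi$ if $\varepsilon = 1$, and $\psi = \phi^2$ otherwise. Then $\psi$ permutes the edges of $\Gamma_i$ preserving their orientations, and it acts trivially on the homology of $\Gamma_i$. The Hopf trace formula gives
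$$\#\{\text{fixed vertices}\} - \#\{\text{fixed edges}\} = \chi(\Gamma_i) < 0,$$
so $\psi$ fixes an edge. On the bottom of the cylinder above $\Gamma_i$, the map $\psi$ is a rotation, which must then be trivial. Hence $\psi$ is the identity on every $\Gamma_i$.

Suppose that $\varepsilon = 1$, and consider a horizontal cylinder $\bR/d\bZ \times [0,h]$. Since $\phi$ fixes its bottom pointwise, $\phi(x,y) = (x + d \cdot y, y)$. Since $\phi$ also fixes its top pointwise, $h$ is an integer. But $0 < h < 1$ because $n \geq 2$. Therefore $\varepsilon = -1$.

The map $\bar\phi$ preserves each horizontal circle that meets $B$. One of them is $y = 0$, so $\bar\phi$ acts on the second coordinate by $y \mapsto -y$. It follows that $2y = 0$ in $\bR/\bZ$ for every $(x,y) \in B$. As $n \geq 2$, this proves the claims about the cylinders. The same argument in the vertical direction gives $2x = 0$.
\end{proof}

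\begin{remark}
In \cite{AN}, the bound $n \leq 2$ is the step that requires the variational formulas. The map $\phi$ carries more information than this bound, and that is what replaces the computer search.
\end{remark}

\section{Branching Over $2$-Torsion Points}
\label{BranchSect}

We view $E[2] = \{0,\half\}^2$ as an array with two rows and two columns. The \emph{profile} of $b \in E[2]$ is the unordered, possibly empty, list of the orders of the zeros of $\omega$ over $b$. Set
$$k_b = \sum m, \qquad w_b = \sum \frac{m(m+2)}{m+1} \geq k_b,$$
where $m$ runs over the profile of $b$. The profiles $(1)$, $(2)$ and $(1,1)$ have $w_b = 3/2$, $8/3$ and $3$, respectively.

We have $\bar\phi(x,y) = (a - x - d \cdot y, -y)$, where $a \in \{0,\half\}$ because $\bar\phi(0) \in B$. So $\bar\phi$ shifts the row $y = 0$ by $a$ and the row $y = \half$ by $a + d/2$. In each row, it either fixes both points or swaps them, and swapped points have the same profile. \emph{If $d$ is odd, then exactly one row is swapped.}

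\subsection{Parity}

\begin{lemma}
\label{ParityLem}
For all $b \in E[2]$, we have $k_b \equiv d - 1 \pmod 2$.
\end{lemma}

\begin{proof}
The triangle in $\bR^2$ with vertices $b + (-\frac13,-\frac13)$, $b + (\frac23,-\frac13)$ and $b + (-\frac13,\frac23)$ contains $b$ in its interior and contains no other point of $\half\bZ^2$. Its sides project to closed geodesics in $E \setminus E[2]$, whose monodromies under $\pi$ are $d$-cycles by Lemma \ref{HolLem}. Thus the monodromy around $b$ is a product of three $d$-cycles, and its sign is $(-1)^{d-1}$. On the other hand, a zero of order $m$ contributes an $(m+1)$-cycle to this monodromy, so its sign is $(-1)^{k_b}$.
\end{proof}

\begin{lemma}
\label{FixedEvenLem}
If $\bar\phi$ fixes $b \in E[2]$, then $k_b$ is even.
\end{lemma}

\begin{proof}
The map $\phi$ acts as an involution on the zeros over $b$ and preserves their orders. It therefore suffices to show that a fixed zero has even order $m$. There are $2m+2$ horizontal half-edges at this zero, alternately outgoing and incoming, and $\phi$ shifts them cyclically. The shift is by an odd number of steps because $\phi$ reverses the horizontal direction. Its square is trivial by Theorem \ref{SymThm}, so it is by $m+1$ steps. Hence $m$ is even.
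\end{proof}

\subsection{Enumeration of the Cases}

\begin{lemma}
\label{DegreeLem}
We have $\sum_{b \in E[2]} w_b = 12 - 12/d$.
\end{lemma}

\begin{proof}
The surface is square-tiled because $B \subset E[2]$. On every surface in its $\slz$-orbit, the horizontal cylinders have circumference $d$ and total height $1$. So Theorem \ref{EKZThm} reads $1 = \frac{1}{12}\sum_b w_b + \frac1d$.
\end{proof}

\begin{proposition}
\label{ThreeCases}
The zeros of $\omega$ lie over distinct points of $E[2]$, and the stratum and the degree are one of
$$\cH(1,1,1,1),\ d = 2; \qquad \cH(2,2,2),\ d = 3; \qquad \cH(2,2,2,2),\ d = 9.$$
\end{proposition}

\begin{proof}
Let $d$ be even. Every $k_b$ is odd by Lemma \ref{ParityLem}, so both rows are swapped by Lemma \ref{FixedEvenLem}. Thus the profile is constant along rows. Using the vertical direction, it is also constant along columns. Lemma \ref{DegreeLem} gives $k_b \leq w_b = 3 - 3/d$ for all $b$. Hence $k_b = 1$, $w_b = 3/2$ and $d = 2$.

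Let $d$ be odd, so that every $k_b$ is even. The profile is constant along some row, and likewise along some column, so three points share a profile. This profile is not empty because $|B| \geq n \geq 2$. Since $\sum_b w_b < 12$, these three points have $k_b = 2$, and then $w_b \geq 8/3$. The fourth point therefore has $k_b \leq w_b < 4$. We conclude that there are $r \in \{3,4\}$ branch points, each with profile $(2)$ or $(1,1)$. If $j \leq r$ of them have profile $(2)$, then Lemma \ref{DegreeLem} becomes $3r - j/3 = 12 - 12/d$. This says
$$(9+j)d = 36 \quad \text{if } r = 3, \qquad\qquad jd = 36 \quad \text{if } r = 4.$$
As $d$ is odd, its cofactor is divisible by $4$. So $(r,j,d)$ is $(3,3,3)$ or $(4,4,9)$.
\end{proof}

\section{Exclusion of Genus Five}
\label{NineSect}

\subsection{Coordinates for the Surface}

Give the cylinder $C$ above $\Gamma_0$ flat coordinates $\bR/d\bZ \times [0,\half]$. Away from the zeros, its bottom is identified with $\Gamma_0$ and its top with $\Gamma_1$. So $\phi$ defines two involutions $\sigma_0$ and $\sigma_1$, each on the complement of a finite subset of $\bR/d\bZ$, by
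$$\phi(x,0) = (\sigma_0(x), 0), \qquad \phi(x,\half) = (\sigma_1(x), \half).$$
They map edges isometrically to edges, reversing orientation. We call an edge \emph{flipped} if it is mapped to itself, necessarily by the reflection in its midpoint.

\begin{lemma}
\label{FlipLem}
If an edge $e$ of $\Gamma_i$ is a loop, or if $\phi$ exchanges its endpoints, then $e$ is flipped.
\end{lemma}

\begin{proof}
Homologous cycles in a graph are equal, so $\phi_*$ negates every cycle in $\Gamma_i$ as a chain. This settles the case of a loop. In the other case, $e + \phi_* e$ is a cycle that $\phi_*$ both fixes and negates, so it is zero.
\end{proof}

The other cylinder is $C' = \phi(C)$. Give it the flat coordinates $\bR/d\bZ \times [-\half,0]$ in which $\phi: C \to C'$ is $(x,y) \mapsto (-x - d \cdot y, -y)$. Since $(x,0) = \phi(\sigma_0(x),0)$ and $(x,\half) = \phi(\sigma_1(x),\half)$, the boundary of $C$ is glued to that of $C'$ by
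\begin{equation}
\label{Gluing}
(x,0) \sim (-\sigma_0(x), 0), \qquad (x,\half) \sim (-\sigma_1(x) - d/2, -\half).
\end{equation}

\begin{lemma}
\label{ReturnLem}
For every $s \in \bR$, the period of every periodic point of
$$R_s(x) = \sigma_0\bigl(\sigma_1(x+s) - s + d/2\bigr)$$
is divisible by $d$.
\end{lemma}

\begin{proof}
Follow the trajectory in direction $(s,\half)$ from the point $(x,0)$ of $C$. It leaves $C$ at $(x+s,\half)$. By \eqref{Gluing}, it crosses $C'$ and leaves it at $(s - \sigma_1(x+s) - d/2, 0)$, which is glued to the point $(R_s(x),0)$ of $C$. So a point of period $p$ lies on a closed geodesic with vertical holonomy $p$, and Lemma \ref{HolLem} applies.
\end{proof}

\subsection{A Short Closed Geodesic}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose that $g = 5$. By Proposition \ref{ThreeCases}, $d = 9$ and there is one double zero over each point of $E[2]$. So each $\Gamma_i$ has two vertices, with three outgoing edges apiece, and total length $9$. Exactly one row is swapped. Choosing suitably the zero that lies over the origin, we may assume that $\phi$ fixes the vertices $z, z'$ of $\Gamma_0$ and swaps the vertices of $\Gamma_1$. We call $\sigma_i(x) - x \in \bR/9\bZ$ a \emph{displacement} of $\sigma_i$.

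\medskip

\noindent \textbf{Step 1}: \emph{The two boundaries of $C$.} All six edges of $\Gamma_1$ are flipped by Lemma \ref{FlipLem}. Let $\ell \geq 3/2$ be the largest of their lengths.

The bottom of $C$ is a closed path running once through every edge of $\Gamma_0$, so there is an edge $e$ from $z$ to $z'$. The map $\phi$ exchanges the edges from $z$ to $z'$ with those from $z'$ to $z$. If $f \neq e$ were a second edge from $z$ to $z'$, then $\phi_*$ would move the cycle $e - f$ onto other edges instead of negating it. So $e$ and $e' = \phi(e)$ are the only edges between $z$ and $z'$. The remaining edges are two loops $a_1, a_2$ at $z$ and two loops $b_1, b_2$ at $z'$, all flipped. With suitable numbering, the cyclic order along the bottom of $C$ is
$$a_1,\ a_2,\ e,\ b_1,\ b_2,\ e',$$
see Figure \ref{CylFig}. Exchanging the names of $z$ and $z'$ if necessary, assume that the lengths satisfy $L := |a_1| + |a_2| \geq |b_1| + |b_2|$. Then $L + |e| \geq 9/2$. Put $x = 0$ at the left endpoint of $a_1$, so that
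\begin{equation}
\label{EdgePair}
\sigma_0(-u) = L + u \qquad \text{for } 0 < u < |e|.
\end{equation}

\medskip

\noindent \textbf{Step 2}: \emph{The displacements of $\sigma_0$ avoid the interval $I = (9/2 - \ell, 9/2 + \ell)$.} Every number in $(-\ell,\ell)$ is a displacement of $\sigma_1$, attained on its longest edge. If $\sigma_0(x) - x$ were in $I$, we could therefore find $x'$ with
$$\sigma_0(x) - x = \sigma_1(x') - x' + 9/2.$$
For $s = x' - x$, this says that $R_s(x) = x$, contrary to Lemma \ref{ReturnLem}.

\medskip

\noindent \textbf{Step 3}: \emph{The lengths.} By \eqref{EdgePair}, the displacements of $\sigma_0$ include the interval $(L, L + 2|e|)$, whose right endpoint exceeds $9/2$. It avoids $I \supset (3,6)$, so $L \geq 6$. The displacements also include $(-|a_i|, |a_i|)$, so $|a_i| \leq 9/2 - \ell$ for $i = 1,2$. Therefore
$$6 \leq L \leq 9 - 2\ell \leq 6.$$
Equality holds throughout. Thus $|a_1| = |a_2| = 3$, and all six edges of $\Gamma_1$ have length $3/2$.

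\medskip

\noindent \textbf{Step 4}: \emph{A point of period three.} Choose $s$ so that $(s,\half)$ is a zero, and let $u > 0$ be small. For every integer $k$, we have in $\bR/9\bZ$
$$\sigma_1(s + 3k + u) = s + 3k + 3/2 - u, \qquad \sigma_0(3k - u) = 3k - 3 + u.$$
The first identity holds because $\sigma_1$ flips each interval between consecutive points of $s + \frac32\bZ$. The second holds for $k = 1, 2$ because $a_1 = (0,3)$ and $a_2 = (3,6)$ are flipped, and for $k = 0$ by \eqref{EdgePair}. Hence
$$R_s(3k + u) = \sigma_0(3k + 6 - u) = 3(k+1) + u.$$
So $u$ has period $3$ under $R_s$. Since $d = 9$, this contradicts Lemma \ref{ReturnLem}.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0,0) rectangle (9,1);
\foreach \x in {0,3,6,9} {\fill (\x,0) circle (2.2pt);}
\foreach \x in {6.5,7.5,8.5} {\draw[fill=white] (\x,0) circle (2.2pt);}
\foreach \x in {0,1.5,3,4.5,6,7.5,9} {\draw[thick] (\x,0.9) -- (\x,1.1);}
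\foreach \x in {0.75,2.25,3.75,5.25,6.75,8.25} {\node at (\x,1.3) {$3/2$};}
\foreach \x in {0.25,3.25,6.25} {\draw[dashed] (\x,0) -- (\x,1);}
\node[anchor=base] at (1.5,-0.4) {$a_1$};
\node[anchor=base] at (4.5,-0.4) {$a_2$};
\node[anchor=base] at (6.25,-0.4) {$e$};
\node[anchor=base] at (7,-0.4) {$b_1$};
\node[anchor=base] at (8,-0.4) {$b_2$};
\node[anchor=base] at (8.75,-0.4) {$e'$};
\node at (-0.4,0.5) {$C$};
\end{tikzpicture}
\caption{The cylinder $C$ after Step 3, drawn with $s = 0$: black dots are copies of $z$, white dots are copies of $z'$, and the dashed segments belong to the closed geodesic of Step 4}
\label{CylFig}
\end{figure}

\section{Classification of ST-Curves in All Genera}
\label{ClassSect}

\begin{proof}[Proof of Theorem \ref{ClassThm}]
By Proposition \ref{ThreeCases} and Theorem \ref{MainThm}, $(g,d)$ is $(3,2)$ or $(4,3)$. The Eierlegende Wollmilchsau and the Ornithorynque generate ST-curves in these genera \cite{Forni, FM, MollerST}. It therefore suffices to show that the normalized surface is unique in each case.

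If $d = 2$, the covering $\pi$ is determined by its monodromy $H_1(E \setminus E[2],\bZ) \to \bZ/2\bZ$. This is non-trivial on the loops around the four branch points. By Lemma \ref{HolLem}, it is also non-trivial on horizontal and vertical circles. These classes generate the homology, so the covering is unique.

If $d = 3$, one row contains a single branch point, which we take as the origin. This row cannot be swapped, so the other one is. By Lemma \ref{FlipLem}, all edges of both graphs are flipped. The three edges of $\Gamma_0$ are loops, so their lengths are integers, while the six edges of $\Gamma_1$ have lengths in $\half\bZ$. Each graph has total length $3$. If we put $x = 0$ at a zero on the bottom of $C$, then the zeros occupy the points of $\bZ$ on the bottom and, since $B \subset E[2]$, the points of $\half\bZ$ on the top. This determines $\sigma_0$ and $\sigma_1$, and by \eqref{Gluing} it determines the surface.
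\end{proof}

\end{document}
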